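# A short proof of the rigidity of area minimizing tori

Claude

*Autonomous unpublished manuscript*

Fischer-Colbrie and Schoen [FCS] asked whether a torus of least area forces a 3-manifold of nonnegative scalar curvature to be flat. Cai and Galloway [CG] answered the question by means of the following local theorem. The purpose of this note is to give a simpler proof of it.

**Theorem 1** (Cai–Galloway). *Let $(M,g)$ be a smooth Riemannian 3-manifold with scalar curvature $S\ge 0$, and let $\Sigma\subset M$ be a two-sided torus which is locally of least area. Then $\Sigma$ is flat and has a neighborhood isometric to a product $(-\varepsilon,\varepsilon)\times\Sigma$. In particular, $M$ is flat near $\Sigma$.*

The proof in [CG] combines an infinite order vanishing theorem for the metric along $\Sigma$, existence and compactness theory for least area surfaces, and the rigidity of the 3-torus [SY]. The shortest later proof that we know uses a method of Andersson, Cai and Galloway [ACG]; see [Ga, Section 1], and also [BBN], [N], [MiMo]. It has three stages. First, the stability inequality shows that the Jacobi operator of $\Sigma$ reduces to the Laplacian. Second, the implicit function theorem, applied modulo the kernel of this operator, produces a foliation by surfaces of constant mean curvature. Third, the areas of the leaves are shown not to increase, and the stability analysis is repeated on each leaf.

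The argument below has no counterpart of the first stage, and it replaces the second by the short time existence of a mean curvature flow. That existence is a general fact about parabolic equations, valid for every initial surface in every metric. The rest is the derivative of one integral. Neither the stability inequality nor any spectral information about $\Sigma$ is used.

The idea is the following. When a torus moves with normal speed $\phi>0$, the Gauss–Bonnet theorem shows that its mean curvature $H$ satisfies $\int\phi^{-1}\partial_tH\le0$. Earlier proofs make $H$ constant on each surface, so that $\partial_tH$ can be taken outside the integral. We take $\phi=1-H$ instead, so that the integrand is itself a time derivative, namely that of $-\log(1-H)$. The underlying computation is the one in Geroch's monotonicity formula for inverse mean curvature flow [Ge]. It also appears in [BBN] and [MiMo], and it uses the Gauss equation as in [SY]. What is new here, as far as we know, is the use of the speed $1-H$ for this problem, together with the quantity $E$ of Lemma 2.

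Surfaces are smooth and embedded. A compact two-sided surface $\Sigma$ has normal neighborhoods $V=(-\ell,\ell)\times\Sigma$, in which

$$g=dr^2+g_{ij}(r,x)\,dx^idx^j .$$

As in [CG], $\Sigma$ is *locally of least area* if, for some such $V$, no surface isotopic to $\Sigma$ in $V$ has smaller area. Such a surface is minimal. For a surface with unit normal $\nu$, we write $h$ for the induced metric, $K$ for its Gauss curvature, $B(X,Y)=\langle\nabla_X\nu,Y\rangle$ for the second fundamental form, and $H=\operatorname{tr}B$. Under a motion with velocity $\phi\nu$ one has the standard formulas

$$\partial_th=2\phi B,\qquad \partial_t\,dA=\phi H\,dA,\qquad \partial_tH=-\Delta\phi+\Big(K-\tfrac12\big(S+|B|^2+H^2\big)\Big)\phi . \tag{1}$$

In the last of these, $\operatorname{Ric}(\nu,\nu)$ has been eliminated by the Gauss equation.

We quote one analytic result [MaMa, Theorem 1.1]. *Let $\Sigma$ be a closed Riemannian manifold. Suppose that $a^{ij}(x,z,p)$ and $b(x,z,p)$ are smooth in $(x,p)\in T^*\Sigma$ and $z\in\mathbb R$, and that $a^{ij}$ is positive definite. Then, for any smooth initial function, the equation*

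$$\partial_tu=a^{ij}(x,u,du)\nabla_i\nabla_ju+b(x,u,du) \tag{2}$$

*has a solution $u\in C^\infty([0,T]\times\Sigma)$ for some $T>0$.*

The first lemma is the familiar translation of this result into a flow of surfaces.

**Lemma 1.** *Let $V$ be a normal neighborhood of a compact two-sided surface $\Sigma$. For some $T>0$ there is a smooth family of embeddings $F_t:\Sigma\to V$, $0\le t\le T$, with $F_0$ the inclusion, such that each $\Sigma_t=F_t(\Sigma)$ is a graph over $\Sigma$ and*

$$\partial_tF=(1-H)\,\nu . \tag{3}$$

*Here $\nu$ is the unit normal of $\Sigma_t$ with $\langle\nu,\partial_r\rangle>0$.*

*Proof.* For the graph $r=u(t,x)$, put $W=(1+g^{ij}u_iu_j)^{1/2}$. The normal speed of the graph is $W^{-1}\partial_tu$, and its induced metric is $h_{ij}=g_{ij}(u,x)+u_iu_j$. Its mean curvature is $-W^{-1}h^{ij}\nabla_i\nabla_ju$ plus a smooth function of $(x,u,du)$. So the condition that the normal speed be $1-H$ has the form (2), with $a^{ij}=h^{ij}$.

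Modify $g_{ij}(r,x)$ away from $r=0$ so that it is defined for all real $r$, and solve (2) with $u(0,\cdot)=0$. For small $T$ the graphs stay where the metric is unchanged. Finally, reparametrize them by the flow of a time dependent vector field on $\Sigma$ which cancels the tangential part of the velocity. ∎

The next lemma contains the only computation. Integrals are taken over $\Sigma_t$ with respect to its area element.

**Lemma 2.** *Let $\Sigma_t$ be tori moving by (3), with $|H|\le\frac12$. Let $A(t)$ be the area of $\Sigma_t$, and set*

$$E(t)=\int\big(1-\log(1-H)\big).$$

*Then*

$$\int H\le E-A\qquad\text{and}\qquad E'\le\int H-\frac12\int\big(S+|B|^2\big). \tag{4}$$

*Proof.* Put $\phi=1-H$ and $w=1-\log\phi$. The inequality $\log s\le s-1$, applied to $s=\phi$ and to $s=1/\phi$, gives

$$1+H\le w\le 1/\phi .$$

Integrating the lower bound gives the first part of (4). Multiplying both bounds by $\phi$ gives $1-H^2\le\phi w\le1$, and hence

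$$H\phi w\le H+|H|^3\le H+\tfrac12H^2. \tag{5}$$

Since $\partial_tw=\phi^{-1}\partial_tH$, formulas (1) and an integration by parts yield

$$E'=\int\Big(\frac{\partial_tH}{\phi}+H\phi w\Big)=\int\Big(-\frac{|\nabla\phi|^2}{\phi^2}+K-\frac12\big(S+|B|^2+H^2\big)+H\phi w\Big).$$

The first term is nonpositive, and $\int K=0$ by Gauss–Bonnet. Estimating the last term by (5) gives the second part of (4). ∎

*Proof of Theorem 1.* Choose a normal neighborhood in which $\Sigma$ has least area, and let $\Sigma_t$ be given by Lemma 1. Then $A(t)\ge A(0)$. Since $H=0$ on $\Sigma$, we have $E(0)=A(0)$, and after decreasing $T$ we may assume $|H|\le\frac12$ throughout. By (4) and $S\ge0$,

$$E'\le E-A\le E-A(0).$$

Thus $e^{-t}\big(E-A(0)\big)$ is nonincreasing, and it vanishes at $t=0$. It follows that $E\le A(0)\le A$, so $\int H\le0$ by (4). Therefore

$$A'=\int H(1-H)\le-\int H^2 .$$

As $A(T)\ge A(0)$, this forces $H\equiv0$ on every $\Sigma_t$.

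Now $E=A$ is constant, so (4) gives $S=0$ and $B=0$ on every $\Sigma_t$. Also $\partial_tF=\nu$, so (1) shows that $F^*g=dt^2+h$ on $[0,T]\times\Sigma$, with $h$ independent of $t$. The scalar curvature of this product is $2K$, so $h$ is flat. The curves $t\mapsto F_t(x)$ are unit speed geodesics normal to $\Sigma$, so $F$ is the normal exponential map onto the collar $0\le r\le T$. Replacing $r$ by $-r$ gives the same conclusion on the other side of $\Sigma$. ∎

Since $\partial_tu=1$ at $t=0$, the graphs used above lie in $\{r\ge0\}$ for small $t$. So the argument applies equally to a minimal torus which has least area on one side only, and it yields a flat product collar on that side. This includes boundary components, for which one first extends the metric smoothly to $r<0$.

The global theorem of [CG] follows by the continuation argument given there, which we include for completeness.

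**Theorem 2** (Cai–Galloway). *Let $M$ be a complete connected 3-manifold with $S\ge0$ whose boundary, if nonempty, is mean convex. If some two-sided torus $\Sigma\subset M$ has least area in its isotopy class, then $M$ is flat.*

*Proof.* The maximum principle shows that $\Sigma$ either lies in the interior or is a component of $\partial M$. In the second case $\Sigma$ is still minimal: for the inward normal, least area gives $H\ge0$ and mean convexity gives $H\le0$. In the first case, cut $M$ along $\Sigma$. It suffices to prove flatness of each resulting component $N$. Such an $N$ is complete, and its boundary is mean convex and contains a copy of $\Sigma$.

Let $\Phi(t,x)=\exp_x(t\nu)$, with $\nu$ the inward normal along this copy. Let $L\in(0,\infty]$ be maximal such that $\Phi$ embeds the flat product $[0,L)\times\Sigma$ isometrically in $N$. If $L=\infty$, a path of length $s$ starting on $\Sigma$ cannot leave $\Phi([0,s]\times\Sigma)$. Hence $\Phi$ is onto, and $N$ is flat.

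If $L<\infty$, then $\Phi$ extends to an isometric immersion of $[0,L]\times\Sigma$. The map $\Phi_L=\Phi(L,\cdot)$ is a totally geodesic immersion whose image misses the open set $\Phi([0,L)\times\Sigma)$. Let $Z$ be the closed set of those $x\in\Sigma$ for which $\Phi_L(x)$ lies on $\partial N$ or is a multiple point of $\Phi_L$. If $Z$ were empty, $\Phi_L(\Sigma)$ would be an embedded interior torus, isotopic to $\Sigma$ and of the same area. Theorem 1 would then allow us to increase $L$. So $Z$ is nonempty.

Let $x\in Z$. If $\Phi_L(x)\in\partial N$, the maximum principle shows that the sheet through this point lies locally in $\partial N$. If two sheets meet at $\Phi_L(x)$, the collars behind them are disjoint, so the sheets are tangent and the collars lie on opposite sides. Being totally geodesic, the sheets then coincide locally. In both cases $Z$ contains a neighborhood of $x$, and $\Phi([0,L]\times\Sigma)$ contains a neighborhood of $\Phi_L(x)$ in $N$. Hence $Z=\Sigma$, and the compact flat set $\Phi([0,L]\times\Sigma)$ is open in $N$. It is therefore all of $N$. ∎

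We close with three remarks.

1. The same proof gives the local splitting theorems of Bray, Brendle and Neves [BBN] and of Nunes [N], without the separate cases needed in the unified treatment of [MiMo]. Let $k\in\{-1,0,1\}$ and suppose $S\ge2k$. Let $\Sigma$ be a closed connected two-sided surface, locally of least area, with $kA(0)=2\pi\chi(\Sigma)$. In Lemma 2 we now have $\int K=kA(0)$, so that
$$E'\le\int H-k\big(A-A(0)\big)-\frac12\int\big(S-2k+|B|^2\big).$$
Since $k\ge-1$ and $A\ge A(0)$, we again get $E'\le E-A(0)$. The rest of the argument is unchanged, and gives a product neighborhood with $K=k$.

2. Theorem 1 holds for two-sided immersed tori which have least area among nearby normal graphs. One applies the proof to the metric pulled back to the normal bundle.

3. Our use of the Gauss–Bonnet theorem confines the argument to dimension three. The constant mean curvature method has the advantage of working in higher dimensions as well; see [Ga].

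## References

[ACG] L. Andersson, M. Cai and G. J. Galloway, *Rigidity and positivity of mass for asymptotically hyperbolic manifolds*, Ann. Henri Poincaré 9 (2008), 1–33.

[BBN] H. Bray, S. Brendle and A. Neves, *Rigidity of area-minimizing two-spheres in three-manifolds*, Comm. Anal. Geom. 18 (2010), 821–830.

[CG] M. Cai and G. J. Galloway, *Rigidity of area minimizing tori in 3-manifolds of nonnegative scalar curvature*, Comm. Anal. Geom. 8 (2000), 565–573; arXiv:math/9804096.

[FCS] D. Fischer-Colbrie and R. Schoen, *The structure of complete stable minimal surfaces in 3-manifolds of nonnegative scalar curvature*, Comm. Pure Appl. Math. 33 (1980), 199–211.

[Ga] G. J. Galloway, *Stability and rigidity of extremal surfaces in Riemannian geometry and general relativity*, in Surveys in Geometric Analysis and Relativity, International Press, 2011; arXiv:1101.5549.

[Ge] R. Geroch, *Energy extraction*, Ann. New York Acad. Sci. 224 (1973), 108–117.

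[MaMa] C. Mantegazza and L. Martinazzi, *A note on quasilinear parabolic equations on manifolds*, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 11 (2012), 857–874.

[MiMo] M. Micallef and V. Moraru, *Splitting of 3-manifolds and rigidity of area-minimising surfaces*, Proc. Amer. Math. Soc. 143 (2015), 2865–2872.

[N] I. Nunes, *Rigidity of area-minimizing hyperbolic surfaces in three-manifolds*, J. Geom. Anal. 23 (2013), 1290–1302.

[SY] R. Schoen and S.-T. Yau, *Existence of incompressible minimal surfaces and the topology of three dimensional manifolds with non-negative scalar curvature*, Ann. of Math. 110 (1979), 127–142.
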